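\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\p}{\partial}
\newcommand{\z}{{\bf z}}
\newcommand{\w}{{\bf w}}
\newcommand{\eb}{{\bf e}}
\newcommand{\cent}{{\bf c}}
\newcommand{\bgamma}{{\boldsymbol\gamma}}
\newcommand{\sle}{SLE_\kappa}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{A short proof of smoothness for the partition function of
multiple Schramm-Loewner evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the partition function of multiple chordal
$\sle$ is $C^\infty$ for $\kappa\le 4$. This contains the theorem of
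Jahangoshahi and Lawler that it is $C^2$ for $\kappa<4$. The proof uses
neither a boundary estimate for $\sle$ nor H\"ormander's theorem.
\end{abstract}

\section{Introduction}

Chordal Schramm-Loewner evolution ($\sle$) assigns to a simply connected
domain $D$ and two boundary points $x,y$ a probability measure
$\mu_D^\#(x,y)$ on curves from $x$ to $y$. These measures are conformally
invariant and have the domain Markov property \cite{Oded}. We always
assume $0<\kappa\le4$, so that the curve is simple and meets the boundary
only at its endpoints \cite{RS}, and we set
\[
 a=\frac2\kappa,\qquad b=\frac{6-\kappa}{2\kappa}>0,\qquad
 \cent=\frac{(6-\kappa)(3\kappa-8)}{2\kappa}.
\]
The partition function of one curve is $H_D(x,y)^b$. Here $H_D$ is the
boundary Poisson kernel, which is determined by $H_\Half(x,y)=(x-y)^{-2}$
and the rule
\begin{equation}\label{poisson}
 H_D(x,y)=|f'(x)|\,|f'(y)|\,H_{f(D)}(f(x),f(y))
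\end{equation}
for conformal maps $f$. We omit the subscript when the domain is the
upper half-plane $\Half$.

Multiple $\sle$ is obtained by weighting $n$ independent curves by a
Brownian loop term \cite{Dub,KL,Stat}. Its total mass $\Psi$ is a function
of the $2n$ endpoints. In order to apply It\^o's formula to $\Psi$ one has
to know that it is $C^2$, and the definition does not make this evident.

Two kinds of proof start from this definition. Jahangoshahi and Lawler
\cite{JL} obtain $C^2$ for $\kappa<4$ by differentiating under the
expectation. For this they bound the weighted probability that one curve
comes near an endpoint of another, using reversibility, two changes of
measure, a radial Bessel process and the hypergeometric formula for $n=2$.
Peltola and Wu \cite{PW}, following Dub\'edat \cite{Loc}, obtain
$C^\infty$ for $\kappa\le4$. They show that $\Psi$ is a weak solution of
a degenerate second-order equation, verify a Lie bracket condition, and
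apply H\"ormander's hypoellipticity theorem. This method is also used in
\cite{FLPW}. Karrila and Viitasaari \cite{KV} have recently made it into
a general theorem on martingale observables; in their proof H\"ormander's
theory also supplies the transition densities from which the weak equation
is derived.

The idea here is that there is no need to study a degenerate equation.
Each of the $2n$ endpoints gives an equation, and the sum of these has the
form
\[
 \Delta\Psi=\mbox{terms of order at most one}.
\]
Smoothness can be read off from this with the Fourier transform. To get
the equations before any differentiability is known, we grow one curve for
a short time and integrate against a test function. The Loewner flow moves
the endpoints by a map with an explicit Jacobian, so a change of variables
transfers the motion to the test function, where Taylor's formula applies.

Several ingredients are known. Flores and Kleban \cite{FK} observed that
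the sum of the equations is elliptic and deduced that classical solutions
are real analytic; see also \cite[Appendix B]{HW}. We apply their
observation one step earlier, to weak solutions. The identities
\eqref{remove} and \eqref{mean} below are forms of the usual cascade and
martingale properties \cite{KL,JL,PW}, and we include their proofs.
Transferring a stochastic flow to a test function is a classical device
\cite{Kunita}, and stochastic flows are used together with hypoellipticity
in \cite{Fus}. Our contribution is to combine these into a proof that
needs no hypoellipticity, transition densities, boundary exponents or
reversibility. The boundary estimate of \cite{JL} is bypassed, and we do
not recover it.

The rest of the introduction records two standard formulas for a single
curve. Section \ref{defs} gives the definitions, states the result and
deduces it from two lemmas. These are proved in Sections \ref{expsec} and
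\ref{lemmasec}.

\subsection{Examples}

Apart from the basic properties mentioned above, the following two
examples are all that we use about $\sle$.

\begin{itemize}
\item \textbf{$\sle$ in a subdomain.} Let $m_D$ be the Brownian loop
measure of \cite{LW} restricted to loops in $D$. It is conformally
invariant. Write $m(V,V')$ for the measure of the loops in $\Half$ that
meet both $V$ and $V'$; this is finite if $V$ is bounded and
$\dist(V,V')>0$. Let $x\ne y$ be real, let $D\subset\Half$ be a simply
connected domain with $\dist(\{x,y\},\Half\setminus D)>0$, and put
\[
 Q_D(x,y)=\frac{H_D(x,y)}{H(x,y)}.
\]
Monotonicity of the Poisson kernel gives $Q_D\le1$. By \eqref{poisson}
and Schwarz reflection, $Q_D$ is symmetric and continuous in $(x,y)$. The
restriction property (\cite{LSW}, \cite[Section 2.3]{KL}) is the equality
of measures
\begin{equation}\label{restrict}
 1\{\gamma\subset D\}\,
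 \exp\Big\{\frac\cent2\,m(\gamma,\Half\setminus D)\Big\}\;\mu^\#(x,y)
 =Q_D(x,y)^b\;\mu_D^\#(x,y),
\end{equation}
where the inclusion $\gamma\subset D$ ignores the endpoints.

\item \textbf{$\sle$ with a finite target.} For a curve $\gamma$ in
$\Half$ starting at $0$, let $g_t:\Half\setminus\gamma[0,t]\to\Half$ be
the Loewner maps, parametrized so that
\begin{equation}\label{loewner}
 \p_tg_t(u)=\frac a{g_t(u)-U_t},\qquad g_0(u)=u.
\end{equation}
Under $\mu^\#(0,\infty)$ the driving function $U_t=g_t(\gamma(t))$ is a
standard Brownian motion. Let $y\ne0$ be real, and let $\tau$ be a bounded
stopping time up to which $|g_t(y)-U_t|$ stays above a positive constant.
By \cite{SW}, the law of $\gamma[0,\tau]$ under $\mu^\#(0,y)$ is its law
under $\mu^\#(0,\infty)$ weighted by
\begin{equation}\label{target}
 \left[\frac{g_\tau'(y)\,H(U_\tau,g_\tau(y))}{H(0,y)}\right]^b.
\end{equation}
\end{itemize}

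\section{Definitions and Preliminaries}\label{defs}

We list the endpoints as
\[
 \z=(z_1,\ldots,z_{2n})=(x_1,y_1,\ldots,x_n,y_n),
\]
and let $\Omega\subset\R^{2n}$ be the open set on which the coordinates
are distinct. No ordering of the points is assumed.

\begin{definition}
Let $\bgamma=(\gamma^1,\ldots,\gamma^n)$ be curves in $D$, and let
$N(\ell)$ be the number of them that a loop $\ell$ meets. Put
\[
 Y_D(\bgamma)=\exp\Big\{\frac\cent2\int(N-1)^+\,dm_D\Big\}
\]
if the curves are pairwise disjoint, and $Y_D(\bgamma)=0$ otherwise. For
$\z\in\Omega$ let the $\gamma^j$ be independent with laws
$\mu^\#(x_j,y_j)$. The \emph{partition function} $\Psi$ and its normalized
version $\tilde\Psi$ are
\[
 \Psi(\z)=\tilde\Psi(\z)\prod_{j=1}^nH(x_j,y_j)^b,\qquad
 \tilde\Psi(\z)=\E[Y(\bgamma)].
\]
\end{definition}

This is the definition in \cite{JL}, because
$(N-1)^+=\sum_{j=2}^n1\{N\ge j\}$. We call a function \emph{separately
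continuous} if it is continuous in each coordinate when the others are
held fixed. Such a function is Borel, by Lebesgue's argument: on a box it
is the limit of its piecewise linear interpolations in the first
coordinate, and these are Borel by induction on the dimension.

\begin{lemma}\label{basic}
The function $\tilde\Psi$ is separately continuous and
$0\le\tilde\Psi\le1$. It is unchanged if the pairs $(x_j,y_j)$ are
permuted, or if $x_j$ and $y_j$ are interchanged.
\end{lemma}

\begin{proof}
Invariance under permutation of the pairs is clear, so for continuity and
the interchange we need only consider the first pair. We use induction on
$n$. For $n=1$ we have $\tilde\Psi\equiv1$. For $n\ge2$ write
$\bgamma=(\gamma^1,\bgamma')$, and let $N'(\ell)$ be the number of curves
of $\bgamma'$ that $\ell$ meets. Then
\[
 (N-1)^+=(N'-1)^++1\{\ell\mbox{ meets both }\gamma^1\mbox{ and }\bgamma'\}.
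\]
Suppose that the curves of $\bgamma'$ are disjoint and that $x_1,y_1$ lie
on the boundary of the same component $D$ of $\Half\setminus\bgamma'$. A
loop that visits $D$ meets $\bgamma'$ exactly when it leaves $D$, so
\[
 Y(\bgamma)=Y(\bgamma')\,1\{\gamma^1\subset D\}\,
 \exp\Big\{\frac\cent2\,m(\gamma^1,\Half\setminus D)\Big\}.
\]
In this case let $Q=Q_D(x_1,y_1)$. In all other cases $Y(\bgamma)=0$, and
we let $Q=0$. Integrating over $\gamma^1$ with \eqref{restrict} gives
\begin{equation}\label{remove}
 \tilde\Psi(\z)=\E\big[Y(\bgamma')\,Q^b\big].
\end{equation}
The law of $\bgamma'$ does not involve $x_1,y_1$, and
$\E[Y(\bgamma')]\le1$ by induction. For fixed $\bgamma'$, $Q$ is a
symmetric function of $(x_1,y_1)$ with values in $[0,1]$. It is
continuous as long as $\z\in\Omega$, since $\bgamma'$ meets $\R$ only at
its endpoints. The bound and the symmetry follow at once, and continuity
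follows by dominated convergence.
\end{proof}

For $1\le k\le2n$, writing $\p_i=\p/\p z_i$, let
\[
 L_k=\frac12\,\p_k^2+\sum_{i\ne k}
 \left[\frac a{z_i-z_k}\,\p_i-\frac{ab}{(z_i-z_k)^2}\right].
\]
Our main result is the following.

\begin{proposition}\label{mainprop}
For $0<\kappa\le4$ and $n\ge1$, the functions $\Psi$ and $\tilde\Psi$ are
$C^\infty$ on $\Omega$, and $L_k\Psi=0$ for every $k$.
\end{proposition}

In another simply connected domain, with locally analytic boundary points,
the partition function is $\Psi(f(\z))\prod_i|f'(z_i)|^b$ for a conformal
map $f$ onto $\Half$ that keeps the points finite. So it is smooth there
as well.

The proof rests on two lemmas. The first is proved in Section
\ref{expsec}.

\begin{lemma}\label{weak}
$L_1\Psi=0$ in the sense of distributions on $\Omega$.
\end{lemma}

The second is a form of Weyl's lemma. We give the short standard argument
in Section \ref{lemmasec}.

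\begin{lemma}\label{weyl}
Let $u$ be locally bounded and separately continuous on an open set
$O\subset\R^d$. Suppose that $\Delta u=Pu$ in the sense of distributions,
where $P$ is a linear differential operator of order at most one with
$C^\infty$ coefficients. Then $u$ is $C^\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{mainprop}]
By Lemma \ref{basic}, $\Psi$ is locally bounded and separately continuous,
and for each $k$ it is invariant under a permutation of the coordinates
that takes $1$ to $k$. Lemma \ref{weak} therefore gives $L_k\Psi=0$ in the
sense of distributions for every $k$. The operator $2\sum_kL_k$ is the
Laplacian plus terms of order at most one with coefficients smooth on
$\Omega$. By Lemma \ref{weyl}, $\Psi$ is $C^\infty$, and hence so is
$\tilde\Psi=\Psi\prod_j|x_j-y_j|^{2b}$.
\end{proof}

\section{Expansion}\label{expsec}

Here we prove Lemma \ref{weak}. Let $g_t$ and $U_t$ be as in
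\eqref{loewner}, let $\E_\infty$ denote expectation under
$\mu^\#(0,\infty)$, and let
\[
 \tau=\epsilon^2\wedge\inf\{t:|U_t|=\epsilon\}.
\]
By optional stopping and Brownian scaling, there is a constant $c_0>0$
such that
\begin{equation}\label{moments}
 \E_\infty[U_\tau]=0,\qquad
 \E_\infty[U_\tau^2]=\E_\infty[\tau]=c_0\,\epsilon^2.
\end{equation}
Fix $r>0$ and take $\epsilon$ so small that
$\epsilon+2a\epsilon^2/r<r/2$. For real $u$ with $|u|>r$ and $t\le\tau$,
the Loewner equation gives
\begin{equation}\label{apriori}
 |g_t(u)-U_t|>r/2,\qquad |g_t(u)-u|\le2a\epsilon^2/r.
\end{equation}
Indeed, the second inequality holds as long as the first does, and it
prevents the first from failing. Thus $g_t(u)-U_t=u+O(\epsilon)$, and
integrating \eqref{loewner} and its $u$-derivative yields
\begin{equation}\label{gexp}
 g_\tau(u)=u+\frac{a\tau}u+O(\epsilon^3),\qquad
 g_\tau'(u)=1-\frac{a\tau}{u^2}+O(\epsilon^3).
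\end{equation}
All error terms in this section are bounded by nonrandom constants times
the indicated power of $\epsilon$, uniformly in the spatial variable.

On $A_r=\{\z\in\R^{2n}:|z_i-z_1|>r\mbox{ for all }i\ge2\}$ define
\begin{gather*}
 T\z=\big(z_1+U_\tau,\ z_1+g_\tau(z_2-z_1),\ \ldots,\
 z_1+g_\tau(z_{2n}-z_1)\big),\\
 J(\z)=\prod_{i=2}^{2n}g_\tau'(z_i-z_1).
\end{gather*}
The map $T$ gives the new positions of the endpoints after a curve has
grown from $z_1$ for time $\tau$. Its Jacobian matrix is triangular with
determinant $J>0$. On each of the half-lines $\pm u>r$, the function
$g_\tau$ is increasing and moves points by less than $r/2$. Hence $T$ is a
diffeomorphism of $A_r$ onto an open set containing $A_{2r}$, and it maps
$A_r\cap\Omega$ into $\Omega$.

\begin{proposition}\label{meanprop}
For $\z\in A_r\cap\Omega$,
\begin{equation}\label{mean}
 \Psi(\z)=\E_\infty\big[J(\z)^b\,\Psi(T\z)\big].
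\end{equation}
\end{proposition}

\begin{proof}
By translation we may assume $z_1=0$. Take $\bgamma$ as in the definition
of $\tilde\Psi$, and let $g_t,U_t,\tau$ refer to $\gamma^1$. Let
$\eta=\gamma^1[0,\tau]$ and $D=\Half\setminus\eta$, and let $\hat\gamma$
be the remainder of $\gamma^1$. A loop in $\Half$ either stays in $D$ or
meets $\eta$. In the second case $(N-1)^+$ is the number of the curves
$\gamma^2,\ldots,\gamma^n$ that it meets. Therefore
\[
 Y(\bgamma)=Y_D(\hat\gamma,\gamma^2,\ldots,\gamma^n)\,
 \prod_{j=2}^n1\{\gamma^j\subset D\}
 \exp\Big\{\frac\cent2\,m(\gamma^j,\eta)\Big\}.
\]
Condition on $\eta$. The curve $\hat\gamma$ has law
$\mu^\#_D(\gamma^1(\tau),y_1)$, and by \eqref{restrict} the $j$th factor
of the product turns the law of $\gamma^j$ into
$Q_D(x_j,y_j)^b\,\mu_D^\#(x_j,y_j)$. Mapping $D$ to $\Half$ by $g_\tau$,
and using the conformal invariance of $\sle$ and of the loop measure, we
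get
\[
 \E[Y\mid\eta]=\tilde\Psi(T\z)\prod_{j=2}^nQ_D(x_j,y_j)^b
 =\tilde\Psi(T\z)\prod_{j=2}^n
 \left[\frac{g_\tau'(x_j)\,g_\tau'(y_j)\,H(g_\tau(x_j),g_\tau(y_j))}
 {H(x_j,y_j)}\right]^b.
\]
Now average over $\eta$. By \eqref{apriori} we may do this under
$\mu^\#(0,\infty)$ with the weight \eqref{target} for $y=y_1$. Multiplying
the result by $\prod_{j=1}^nH(x_j,y_j)^b$ gives \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weak}]
Let
\[
 v(\z)=\Big(0,\frac a{z_2-z_1},\ldots,\frac a{z_{2n}-z_1}\Big),\qquad
 q(\z)=\dv v(\z)=-\sum_{i=2}^{2n}\frac a{(z_i-z_1)^2}.
\]
Then $L_1$ and its formal adjoint are
\[
 L_1=\tfrac12\,\p_1^2+v\cdot\nabla+bq,\qquad
 L_1^*=\tfrac12\,\p_1^2-v\cdot\nabla+(b-1)q.
\]
We must show that $\int\Psi\,L_1^*\phi=0$ for $\phi\in C_c^\infty(\Omega)$.
Choose a compact neighborhood $K\subset\Omega$ of $\supp\phi$, and then
$r>0$ with $K\subset A_{2r}$. With $\eb_1=(1,0,\ldots,0)$, \eqref{gexp}
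gives
\begin{equation}\label{Texp}
 T\z=\z+U_\tau\eb_1+\tau v(\z)+O(\epsilon^3),\qquad
 J(\z)=1+\tau q(\z)+O(\epsilon^3)
\end{equation}
on $A_r$. In particular $T\z-\z=O(\epsilon)$, so $T(\supp\phi)\subset K$
for small $\epsilon$. Multiply \eqref{mean} by $\phi(\z)$, integrate, and
substitute $\w=T\z$ for each fixed Brownian path. Since $\Psi$ is Borel
and bounded on $K$, Fubini's theorem applies and gives
\begin{equation}\label{dual}
 \int\Psi\,\phi=\int_K\Psi(\w)\,
 \E_\infty\big[(\phi\,J^{b-1})(T^{-1}\w)\big]\,d\w.
\end{equation}

Let $\w\in K$ and $\z=T^{-1}\w$. As $\z-\w=O(\epsilon)$ and
$\tau\le\epsilon^2$, \eqref{Texp} implies
\[
 \z=\w-U_\tau\eb_1-\tau v(\w)+O(\epsilon^3),\qquad
 J(\z)^{b-1}=1+(b-1)\,\tau q(\w)+O(\epsilon^3).
\]
By Taylor's formula for $\phi$,
\[
 (\phi\,J^{b-1})(\z)=\phi-U_\tau\,\p_1\phi+\tfrac12\,U_\tau^2\,\p_1^2\phi
 -\tau\,v\cdot\nabla\phi+(b-1)\,\tau q\,\phi+O(\epsilon^3),
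\]
where the functions on the right are evaluated at $\w$. By
\eqref{moments}, the expectation of this is
$\phi(\w)+c_0\epsilon^2L_1^*\phi(\w)+O(\epsilon^3)$. Hence \eqref{dual}
reduces to
\[
 c_0\,\epsilon^2\int\Psi\,L_1^*\phi=O(\epsilon^3).
\]
Divide by $\epsilon^2$ and let $\epsilon\downarrow0$.
\end{proof}

\section{Proof of Lemma \ref{weyl}}\label{lemmasec}

For an integer $s$, let $W^s$ be the Sobolev space of tempered
distributions $f$ on $\R^d$ with $(1+|\xi|^2)^{s/2}\hat f\in L^2$. An
operator of order at most one with $C_c^\infty$ coefficients maps $W^s$
into $W^{s-1}$.

We show by induction on $s\ge0$ that $\chi u\in W^s$ for all
$\chi\in C_c^\infty(O)$. For $s=0$ this holds because $u$ is locally
bounded. Assume it for $s$. The equation for $u$ gives
\[
 (1-\Delta)(\chi u)
 =\chi u-\chi Pu-2\nabla\chi\cdot\nabla u-(\Delta\chi)\,u.
\]
On the right we may replace $u$ by $\chi_1u\in W^s$, where
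$\chi_1\in C_c^\infty(O)$ equals $1$ near $\supp\chi$. So the right side
is in $W^{s-1}$. The left side has Fourier transform
$(1+|\xi|^2)\,\widehat{\chi u}$, and therefore $\chi u\in W^{s+1}$.

By the Cauchy-Schwarz inequality, $|\xi|^k\,\widehat{\chi u}$ is now
integrable for every $k\ge0$. Fourier inversion gives a $C^\infty$
function $f$ such that $h=\chi u-f$ vanishes almost everywhere. It remains
to see that a separately continuous function $h$ on $\R^d$ that vanishes
almost everywhere is identically zero. This is clear for $d=1$. For $d>1$,
Fubini's theorem and induction on $d$ show that $h(t,\cdot)\equiv0$ for
almost every $t$, and continuity in $t$ extends this to all $t$. Thus
$\chi u$ is $C^\infty$ for every $\chi$, and so is $u$. \qed

\end{document}
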